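\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}{\mathcal L}
\newcommand{\dpr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title[Short proofs for anisotropic solitary waves]{Short proofs for the solitary waves of anisotropic nonlinear Schr\"odinger models on the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the standing waves of
$$
\mathrm{i}u_t-\p_{xx}u+(-\p_{yy})^su=|u|^{p-2}u\quad\text{in }\R\times\R^2,
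$$
where $0<s<1$ and $2<p<\frac{2(1+s)}{1-s}$. We give a short proof of the result of Gou, Hajaiej and Stefanov that ground states exist and are spectrally stable exactly when $p\le\frac{6s+2}{s+1}$. Existence and decay follow from elementary properties of the Green's function. Stability is decided by Cauchy--Schwarz and the intermediate value theorem, without index theory. The decay estimate stated by these authors is false by a factor $1+|x|$, and we prove the sharp version. We also give short proofs of uniqueness for $s$ near $1$ and of uniqueness under a non-degeneracy hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{nls}
\mathrm{i}u_t-\p_{xx}u+(-\p_{yy})^su=|u|^{p-2}u\quad\text{in }\R\times\R^2,
\end{equation}
whose dispersion is classical in $x$ and fractional, of order $2s\in(0,2)$, in $y$. The case $s=\frac12$ was studied by Xu \cite{Xu} on a cylinder and by Bahri, Ibrahim and Kikuchi \cite{BIK} on the plane. Gou, Hajaiej and Stefanov \cite{GHS} treated the existence, stability and uniqueness of solitary waves for all $s\in(0,1)$. Decay and symmetry of positive profiles had been considered in \cite{FW}. Regularity, decay and normalized solutions were studied later in \cite{EHP}.

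The profile of a wave $e^{-\mathrm{i}\om t}\phi$, $\om>0$, satisfies
\begin{equation}\label{prof}
-\p_{xx}\phi+(-\p_{yy})^s\phi+\om\phi=|\phi|^{p-2}\phi\quad\text{in }\R^2.
\end{equation}
By a \emph{solution} we mean a nonzero weak solution in the energy space $H^{1,s}$, defined in Section \ref{sec:2}. A \emph{ground state} is a solution of least action. On solutions the action equals $(\frac12-\frac1p)\|\phi\|_p^p$. Linearizing \eqref{nls} at a wave with $\phi>0$ leads to the eigenvalue problem
\begin{equation}\label{eig}
\cl_+v_1=\la v_2,\qquad \cl_-v_2=-\la v_1,
\end{equation}
where
$$
\cl_-=-\p_{xx}+(-\p_{yy})^s+\om-\phi^{p-2},\qquad \cl_+=\cl_--(p-2)\phi^{p-2}
$$
act in $L^2$ with domain $H^{2,2s}$. The wave is \emph{spectrally stable} if \eqref{eig} has no eigenvalue with $\Re\la>0$, and \emph{spectrally unstable} otherwise.

\subsection{Main results}
A function is \emph{axially symmetric} if it is even in $x$ and in $y$, and $L^2_a$ is the corresponding subspace of $L^2(\R^2)$. It is \emph{bell-shaped} if it is also nonnegative and nonincreasing in $|x|$ and in $|y|$, that is, equal to its two Steiner rearrangements. Put
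$$
p_s=\frac{2(1+s)}{1-s},\qquad p_m=\frac{6s+2}{s+1}.
$$
Our main purpose is a simple proof of the next two theorems, which correspond to \cite[Theorems 1.1 and 1.2]{GHS}.

\begin{theorem}[Existence and decay]\label{th:1}
Let $0<s<1$, $\om>0$ and $2<p<p_s$. Then \eqref{prof} has a positive bell-shaped ground state. Every positive solution $\phi$ is smooth, belongs to $H^{2,2s}$, and satisfies, for each multi-index $\gamma$,
\begin{equation}\label{dec}
|\p^\gamma\phi|+(1+|y|)\,|\p_y\p^\gamma\phi|\le C_\gamma\,(1+|x|)\,e^{-\sqrt\om|x|}\,(1+|y|)^{-1-2s}.
\end{equation}
Moreover, there is $c>0$ such that, for all $x$,
\begin{equation}\label{low}
\liminf_{|y|\to\infty}|y|^{1+2s}\phi(x,y)\ge c\,(1+|x|)\,e^{-\sqrt\om|x|}.
\end{equation}
\end{theorem}

\begin{rmk}
In \cite[(1.5)]{GHS} the bounds \eqref{dec} are stated for $\p^\gamma=\p_x^\alpha$, without the factor $1+|x|$. In that form they are false. Integration from infinity turns any one of them into $\phi\le Ce^{-\sqrt\om|x|}(1+|y|)^{-1-2s}$, which contradicts \eqref{low}. Upper bounds with a smaller exponential rate are given in \cite{FW} and \cite[Theorem 2.1]{EHP}.
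\end{rmk}

\begin{theorem}[Spectral stability]\label{th:2}
Let $0<s<1$, $\om>0$ and $2<p<p_s$, and let $\phi$ be any positive ground state. If $p\le p_m$, then the wave is spectrally stable. If $p>p_m$, then \eqref{eig} has a real eigenvalue $\la>0$.
\end{theorem}

\begin{rmk}
The argument in \cite{GHS} uses an anisotropic Gagliardo--Nirenberg inequality, a quoted compact embedding, the Perron--Frobenius property and the Hamiltonian index theorem \cite{KKS}. It also analyses the generalized kernel of \eqref{eig} and appeals to continuity of the spectrum at $p=p_m$. None of this is needed here. Apart from textbook analysis, the proofs of Theorems \ref{th:1} and \ref{th:2} use only the classical facts \eqref{stable} about the one-dimensional fractional heat kernel.

The methods have well-known origins. Maximizing a convolution form by rearrangement is as in Lieb \cite{L}. Boundedness by a contraction argument is as in \cite{CL}, and reading decay off the Green's function goes back to Bona and Li \cite{BL}. The reduction of stability to the sign of $\cl_+$ on $\{\phi\}^\perp$ is due to Vakhitov and Kolokolov \cite{VK}, and the use of the scaling direction to find this sign follows Weinstein \cite{W}. The unstable mode is obtained by an argument of Birman--Schwinger type.
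\end{rmk}

The same tools shorten the uniqueness part of \cite{GHS}. Every ground state is a unimodular constant times a positive one (Proposition \ref{pr:ex}), so it suffices to consider positive ground states.

\begin{theorem}[Conditional uniqueness]\label{th:3}
Let $0<s<1$, $\om>0$ and $2<p<p_s$. Assume the following for every $\si\in[s,1)$: if $\phi$ is a positive axially symmetric solution of \eqref{prof} with $\si$ in place of $s$, and $\cl_+$ has exactly one negative eigenvalue on $L^2_a$, then $\cl_+$ has trivial kernel on $L^2_a$. Then the positive ground state of \eqref{prof} is unique up to translations.
\end{theorem}

\begin{theorem}[Uniqueness near $s=1$]\label{th:4}
For each $p>2$ there is $s_0\in(0,1)$ such that, for $s_0<s<1$ and $\om>0$, the positive ground state $\phi$ is unique up to translations, and $\Ker\cl_+=\Span[\phi_x,\phi_y]$.
\end{theorem}

\begin{rmk}
Theorem \ref{th:4} is \cite[Theorem 1.4]{GHS}. The wording of \cite[Theorem 1.3]{GHS} mentions non-degeneracy only for ground states at the given $s$. Its proof applies that assumption at later points of a branch, to solutions known only to have Morse index one; see \cite[Lemma 4.6]{GHS}. Theorem \ref{th:3} states the hypothesis that is used there. We do not prove uniqueness from non-degeneracy at a single value of $s$. As in \cite{GHS}, the continuation scheme is that of Frank and Lenzmann \cite{FL}. For the isotropic analogue of Theorem \ref{th:4}, see \cite{FV}.
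\end{rmk}

Section \ref{sec:2} contains three lemmas on the Green's function. Theorems \ref{th:1} and \ref{th:2} are proved in Section \ref{sec:3}. Section \ref{sec:4} is used only for Theorems \ref{th:3} and \ref{th:4}.

\section{Preliminaries}\label{sec:2}

\subsection{Scaling and notation}
The map
\begin{equation}\label{scal}
\phi\mapsto\phi_\om(x,y)=\om^{\frac1{p-2}}\phi(\om^{\frac12}x,\om^{\frac1{2s}}y)
\end{equation}
takes the solutions and ground states of frequency $1$ to those of frequency $\om$. It multiplies the eigenvalues of \eqref{eig} by $\om$. We therefore take $\om=1$. We write
$$
z=(x,y),\qquad q=p-1,\qquad p'=p/q,\qquad A=-\p_{xx}+(-\p_{yy})^s+1 .
$$
With the unitary Fourier transform, $A$ has the symbol $m=1+\xi^2+|\eta|^{2s}$. The spaces $H^{1,s}$ and $H^{2,2s}$ are the domains of $A^{1/2}$ and $A$ in $L^2$. For $h\in H^{1,s}$, $\dpr{Ah}h$ means $\|A^{1/2}h\|_2^2$. We always assume $2<p<p_s$. We allow $s=1$, with $p_1=\infty$, except in statements involving the weight
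$$
w(x,y)=(1+|x|)\,e^{-|x|}\,(1+|y|)^{-1-2s}.
$$

\subsection{The Green's function}
Let $G_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$, and let $P_t(y)=t^{-1/2s}P_1(t^{-1/2s}y)$ be the kernel of $e^{-t(-\p_{yy})^s}$. By Bochner's subordination formula and \cite[Theorem 2.1]{BG},
\begin{equation}\label{stable}
P_1=\int_0^\infty G_\tau\,d\mu(\tau),\qquad P_t(y)\asymp t\,(t^{\frac1{2s}}+|y|)^{-1-2s}\quad\text{if }s<1,
\end{equation}
where $\mu$ is a probability measure on $(0,\infty)$. The operator $A^{-1}$ is convolution with
$$
K=\int_0^\infty e^{-t}H_t\,dt,\qquad H_t(x,y)=G_t(x)P_t(y).
$$
We shall also use the elementary integrals
\begin{equation}\label{lap}
\int_0^\infty e^{-t}G_t(x)\,dt=\tfrac12e^{-|x|},\qquad \int_0^\infty te^{-t}G_t(x)\,dt=\tfrac14(1+|x|)e^{-|x|}.
\end{equation}

\begin{lemma}\label{le:K}
The kernel $K$ is positive, axially symmetric and strictly decreasing in $|x|$ and in $|y|$. Also $\|K\|_1=1$ and $K\in L^{p/2}$. If $s<1$, then $|y\p_yK|\lesssim K$, and for each $b>1$,
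\begin{equation}\label{Kw}
K*\big(e^{-b|x|}P_1(y)\big)\lesssim w .
\end{equation}
\end{lemma}

\begin{proof}
The first sentence and $\|K\|_1=1$ follow from \eqref{stable}. By scaling, $\|H_t\|_{p/2}=Ct^{-\frac{1+s}{2s}\cdot\frac{p-2}p}$. This is integrable at $t=0$ precisely when $p<p_s$.

Since $|yG_\tau'(y)|\lesssim G_\tau(y/2)$, \eqref{stable} gives $|yP_1'(y)|\lesssim P_1(y/2)\lesssim P_1(y)$. Hence $|y\p_yK|\lesssim K$.

Finally, $P_t*P_1=P_{t+1}\lesssim(1+t)(1+|y|)^{-1-2s}$. By \eqref{lap}, the left side of \eqref{Kw} is at most a constant times $(1+|y|)^{-1-2s}$ times the convolution of $(1+|x|)e^{-|x|}$ with $e^{-b|x|}$. As $b>1$, this convolution is $\lesssim(1+|x|)e^{-|x|}$.
\end{proof}

In particular, for every $\eps>0$ we may split
\begin{equation}\label{split}
K=k+\ell,\qquad k\in C_c^\infty,\qquad \|\ell\|_1+\|\ell\|_{p/2}\le\eps .
\end{equation}
Young's inequality $\|K*f\|_p\le\|K\|_{p/2}\|f\|_{p'}$ shows that
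\begin{equation}\label{N}
N:=\sup\{\dpr{K*f}f:\ \|f\|_{p'}=1\}
\end{equation}
is finite. Since $\dpr{K*f}f=\|A^{-1/2}f\|_2^2$, the number $N^{1/2}$ is the norm of $A^{-1/2}:L^{p'}\to L^2$. By duality it is also the norm of $A^{-1/2}:L^2\to L^p$. Thus
\begin{equation}\label{sob}
\|h\|_p^2\le N\dpr{Ah}h,\qquad \|K*f\|_p\le N\|f\|_{p'} .
\end{equation}
The solutions of \eqref{prof} are therefore the nonzero $u\in L^p$ with $u=K*(|u|^{p-2}u)$.

\subsection{Compactness and comparison}

\begin{lemma}\label{le:comp}
If the functions $f_n$ are bell-shaped and bounded in $L^{p'}$, then $K*f_n$ has a subsequence converging in $L^p$.
\end{lemma}

\begin{proof}
By \eqref{split} and Young's inequality we may replace $K$ by $k\in C_c^\infty$, supported in a square $S=[-L,L]^2$. The functions $k*f_n$ are bounded in $L^{p'}$ and in $W^{1,\infty}$.

Suppose $|x|\ge2jL$ with $j\in\mathbb N$. Sliding $z+S$ towards the $y$-axis gives $j$ non-overlapping squares, each carrying at least as much of $\int f_n^{p'}$ as $z+S$ does. Hence $|k*f_n(z)|\lesssim j^{-1/p'}$. The same holds if $|y|\ge2jL$.

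By the Arzel\`a--Ascoli theorem a subsequence converges uniformly on $\R^2$. By interpolation with $L^{p'}$ it converges in $L^p$.
\end{proof}

\begin{lemma}\label{le:cmp}
Let $\psi=K*g$, where $0\le g\in L^\infty$ and $g\not\equiv0$, and let $0<\theta<1$. Let $V\ge0$ be bounded and tend to zero at infinity. If $f\in L^\infty$ and $|f|\le K*(V|f|+C\psi^\theta)$, then $|f|\lesssim\psi^\theta$.
\end{lemma}

\begin{proof}
The semigroup law gives $H_t*\psi\le e^t\psi$. By Jensen's inequality $H_t*\psi^\theta\le e^{\theta t}\psi^\theta$, and so
$$
K*\psi^\theta\le(1-\theta)^{-1}\psi^\theta .
$$
Let $\eps=(1-\theta)/2$. The set $\{V>\eps\}$ is bounded and $\psi$ is continuous and positive, so $V|f|\le\eps|f|+C\psi^\theta$. Thus $|f|\le\eps K*|f|+C_1\psi^\theta$. Iterating $n$ times gives $|f|\le\eps^n\|f\|_\infty+2C_1\psi^\theta$. Let $n\to\infty$.
\end{proof}

\section{Construction, decay and stability of the waves}\label{sec:3}

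\subsection{The variational problem}

\begin{proposition}\label{pr:ex}
There is a positive bell-shaped ground state. Every solution $u$ satisfies $N\|u\|_p^{p-2}\ge1$, with equality exactly for ground states. Every ground state is a unimodular constant times a positive one.
\end{proposition}

\begin{proof}
Take a maximizing sequence $f_n$ for \eqref{N}. Replace $f_n$ by $|f_n|$, and rearrange it first in $x$ and then in $y$. By the one-dimensional Riesz rearrangement inequality \cite[Chapter 3]{LL}, applied with the other variables fixed, this does not decrease $\dpr{K*f_n}{f_n}$. So we may assume that $f_n$ is bell-shaped.

Along a subsequence, $f_n\rightharpoonup f$ in $L^{p'}$ and, by Lemma \ref{le:comp}, $K*f_n\to K*f$ in $L^p$. The bell-shaped functions form a closed convex set, so $f$ is a bell-shaped maximizer. Now
$$
N=\dpr{K*f}f\le\|K*f\|_p\le N,
$$
and equality in H\"older's inequality gives $K*f=Nf^{1/q}$. Hence $\phi=N^{-1/(p-2)}f^{1/q}$ satisfies $\phi=K*\phi^q>0$ and $N\|\phi\|_p^{p-2}=1$.

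For any solution, \eqref{sob} gives $\|u\|_p\le N\|u\|_p^q$. So $\phi$ is a ground state, and the second assertion holds. If $u$ is a ground state, then $f=|u|^{p-2}u$ satisfies $\dpr{K*f}f=\|u\|_p^p=N\|f\|_{p'}^2$. Therefore $\dpr{K*f}f=\dpr{K*|f|}{|f|}$. As $K>0$, this forces $f$ to have constant phase, and then $|u|=K*|f|>0$.
\end{proof}

\subsection{Regularity and decay}

\begin{lemma}\label{le:bdd}
A positive solution $\phi$ is bounded, continuous, and tends to zero at infinity.
\end{lemma}

\begin{proof}
Use \eqref{split} with $\eps\|\phi\|_p^{p-2}\le\frac12$. By H\"older's and Young's inequalities, $Uf=\ell*(\phi^{p-2}f)$ has norm at most $\frac12$ on both $L^p$ and $L^\infty$. Since $\phi=U\phi+k*\phi^q$ and $k*\phi^q\in L^p\cap L^\infty$, the Neumann series shows that $\phi\in L^\infty$. Then $\phi=K*\phi^q$ is uniformly continuous. Being in $L^p$, it tends to zero.
\end{proof}

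\begin{proof}[Proof of Theorem \ref{th:1}]
Existence is contained in Proposition \ref{pr:ex}. Let $\phi$ be any positive solution.

\emph{Step 1: the function.} Apply Lemma \ref{le:cmp} with $f=\phi$, $V=\phi^{p-2}$ and $g=e^{-2|x|}P_1(y)$. By \eqref{Kw}, $\phi\lesssim w^\theta$ for every $\theta<1$. Fix $r\in(1,q)$. Choosing $\theta$ with $r\theta>1$, we get $\phi^r\lesssim e^{-b|x|}P_1(y)$ for some $b>1$. So \eqref{Kw} gives
\begin{equation}\label{key}
K*\phi^r\lesssim w .
\end{equation}
In particular $\phi=K*\phi^q\lesssim w$. Also $A\phi=\phi^q\in L^2$, that is, $\phi\in H^{2,2s}$.

Let $\mathcal B$ be the class of $f$ such that $|f|\lesssim\phi^\theta$ for every $\theta<1$, and put $V=q\phi^{q-1}$. We record two observations.
\begin{itemize}
\item[(a)] If $f_1,\dots,f_j\in\mathcal B$, then $|\phi^{q-j}f_1\cdots f_j|\lesssim\phi^r$.
\item[(b)] If $f\in L^\infty$ and $|f|\le K*(V|f|+C\phi^r)$, then $f\in\mathcal B$ and $|f|\lesssim w$.
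\end{itemize}
The first is clear. In (b), Lemma \ref{le:cmp} with $\psi=\phi$ gives $f\in\mathcal B$. Then $V|f|\lesssim\phi^r$ by (a), and \eqref{key} applies.

\emph{Step 2: derivatives.} For $\gamma\ne0$ the chain rule reads
\begin{equation}\label{chain}
\p^\gamma(\phi^q)=V\p^\gamma\phi+E_\gamma,
\end{equation}
where $E_\gamma$ is a linear combination of products $\phi^{q-j}\p^{\beta_1}\phi\cdots\p^{\beta_j}\phi$ with $1\le|\beta_i|<|\gamma|$. Suppose that the weak derivatives of $\phi$ of order at most $n$ belong to $\mathcal B$. This is true for $n=0$.

Let $|\gamma|=n$, $f=\p^\gamma\phi$ and $F=\p^\gamma(\phi^q)$, so that $f=K*F$ with $F$ bounded. Writing $\Delta_hf=f(\cdot+h)-f$, we have
$$
\|\Delta_hF\|_\infty\le\|V\|_\infty\|\Delta_hf\|_\infty+C|h| .
$$
For $n=0$ this is the mean value theorem. For $n\ge1$ it follows from \eqref{chain}, since $\nabla V$ and $\nabla E_\gamma$ are bounded by (a). Use \eqref{split} with $\eps\|V\|_\infty\le\frac12$. Then
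$$
\|\Delta_hf\|_\infty\le|h|\,\|\nabla k\|_1\|F\|_\infty+\tfrac12\|\Delta_hf\|_\infty+C|h|,
$$
so $f$ is Lipschitz.

Thus the derivatives of order $n+1$ are bounded. By \eqref{chain} and (a), they satisfy the hypothesis of (b). By induction, $\p^\gamma\phi\in\mathcal B$ and $|\p^\gamma\phi|\lesssim w$ for all $\gamma$.

\emph{Step 3: the extra decay in $y$.} Let $Y=y\p_y$, $f=Y\p^\gamma\phi$ and $F=\p^\gamma(\phi^q)$. Both $f$ and $YF$ are bounded, because $|y|w$ is. Writing $y=(y-y')+y'$ under the convolution and integrating by parts, we obtain
$$
f=Y(K*F)=\p_y(yK)*F+K*YF .
$$
By Lemma \ref{le:K} and (a), the first term is $O(K*\phi^r)$. Next, $YF-Vf$ vanishes if $\gamma=0$. Otherwise it is a linear combination of products as in (a), whose factors are derivatives of $\phi$ or functions $Y\p^\beta\phi$ with $|\beta|<|\gamma|$. Induction on $|\gamma|$, using (a) and (b), gives $f\in\mathcal B$ and $|f|\lesssim w$. Together with Step 2, this proves \eqref{dec}.

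\emph{Step 4: sharpness.} We have $\phi\gtrsim K*\mathbf 1_{[-1,1]^2}$. By \eqref{stable}, Fatou's lemma and \eqref{lap},
\[
\liminf_{|y|\to\infty}|y|^{1+2s}\phi(x,y)\gtrsim\int_{-1}^1\int_0^\infty te^{-t}G_t(x-x')\,dt\,dx'\gtrsim(1+|x|)e^{-|x|}.\qedhere
\]
\end{proof}

\subsection{Stability of the waves}
Let $\phi$ be a positive ground state. Then $\cl_-\phi=0$ and $\cl_+\phi=-(p-2)\phi^q$.

\begin{lemma}\label{le:L}
We have $\cl_-\ge0$ and $\Ker\cl_-=\Span[\phi]$. Moreover, $\dpr{\cl_+h}h\ge0$ for all $h\in H^{1,s}$ with $h\perp\phi^q$.
\end{lemma}

\begin{proof}
It suffices to consider real $h$. By H\"older's inequality, \eqref{sob} and $N\|\phi\|_p^{p-2}=1$,
\begin{equation}\label{hold}
\int\phi^{p-2}h^2\le\|\phi\|_p^{p-2}\|h\|_p^2\le\dpr{Ah}h .
\end{equation}
So $\cl_-\ge0$. If $\cl_-h=0$, then both $h+\phi$ and $h-\phi$ give equality in H\"older's inequality, so their squares are multiples of $\phi^2$. Subtracting the squares shows that $h$ is a multiple of $\phi$.

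If $h\perp\phi^q$, apply the second inequality of \eqref{hold} to $\phi+th$. This gives
$$
\|\phi\|_p^p+qt^2\int\phi^{p-2}h^2+o(t^2)\le\|\phi\|_p^p+t^2\dpr{Ah}h,
$$
which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
By \eqref{dec}, the function
$$
R=\p_\om\phi_\om\big|_{\om=1}=\tfrac1{p-2}\phi+\tfrac12x\phi_x+\tfrac1{2s}y\phi_y
$$
is in $L^2$, and the family \eqref{scal} is $C^1$ with values in $L^2$. Differentiating $\phi_\om=A^{-1}(\phi_\om^q-(\om-1)\phi_\om)$ and $\|\phi_\om\|_2^2$ at $\om=1$, we find that $R\in H^{2,2s}$ and
$$
\cl_+R=-\phi,\qquad \dpr R\phi=\kappa\|\phi\|_2^2,\qquad \kappa:=\frac1{p-2}-\frac{1+s}{4s}.
$$
Note that $\kappa\ge0$ if and only if $p\le p_m$.

\emph{The case $\kappa\ge0$.} Let $h\in H^{2,2s}$ and $h\perp\phi$. Since $(p-2)\dpr R{\phi^q}=-\dpr R{\cl_+\phi}=\|\phi\|_2^2\ne0$, there is a scalar $t$ with $h+tR\perp\phi^q$. By Lemma \ref{le:L},
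$$
0\le\dpr{\cl_+(h+tR)}{h+tR}=\dpr{\cl_+h}h-|t|^2\kappa\|\phi\|_2^2 .
$$
Hence $\cl_+\ge0$ on $\{\phi\}^\perp$.

Suppose that \eqref{eig} holds with $\Re\la>0$. Then $v_1=-\la^{-1}\cl_-v_2\perp\phi$, so the numbers
$$
\alpha=\dpr{\cl_+v_1}{v_1}=\la\dpr{v_2}{v_1},\qquad \beta=\dpr{v_2}{\cl_-v_2}=-\bar\la\dpr{v_2}{v_1}
$$
are nonnegative. The real part of $\bar\la\alpha+\la\beta=0$ gives $\beta=0$. Hence $\cl_-v_2=0$, so $v_1=0$, and then $v_2=0$. The wave is spectrally stable.

\emph{The case $\kappa<0$.} The function $h=R-\kappa\phi$ is orthogonal to $\phi$, and
$$
\dpr{\cl_+h}h=\kappa\|\phi\|_2^2-(p-2)\kappa^2\|\phi\|_p^p<0 .
$$
With $W=(p-2)\phi^{p-2}$ and Lemma \ref{le:L}, this says that $0<\dpr{\cl_-h}h<\dpr{Wh}h$. For $\la>0$ define
$$
\Gamma_\la=\cl_-(\cl_-^2+\la^2)^{-1}\ge0,\qquad M_\la=W^{1/2}\,\Gamma_\la W^{1/2}\ge0 .
$$
The operator $M_\la$ is compact by Rellich's theorem, because $\Gamma_\la$ maps $L^2$ boundedly into $H^{2,2s}$ and $W$ tends to zero at infinity. It is norm-continuous in $\la$, and $\|M_\la\|\le\|W\|_\infty/(2\la)$. The Cauchy--Schwarz inequality for $\Gamma_\la$ gives
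$$
\dpr{\Gamma_\la\cl_-h}{Wh}^2\le\dpr{\Gamma_\la\cl_-h}{\cl_-h}\,\dpr{\Gamma_\la Wh}{Wh}\le\dpr{\cl_-h}h\,\|M_\la\|\,\dpr{Wh}h .
$$
As $\la\to0$ we have $\Gamma_\la\cl_-h\to h$ by the spectral theorem, since $h\perp\Ker\cl_-$. Therefore
$$
\liminf_{\la\to0}\|M_\la\|\ge\frac{\dpr{Wh}h}{\dpr{\cl_-h}h}>1 .
$$
By the intermediate value theorem, $\|M_\la\|=1$ for some $\la>0$. Then $M_\la g=g$ for some $g\ne0$. Put
$$
\zeta=(\cl_-^2+\la^2)^{-1}W^{1/2}g,\qquad v_1=\cl_-\zeta,\qquad v_2=-\la\zeta .
$$
We have $W^{1/2}v_1=g\ne0$ and $\cl_-v_2=-\la v_1$. Finally, $\cl_+v_1=\cl_-^2\zeta-W^{1/2}g=-\la^2\zeta=\la v_2$. So $\la$ is an eigenvalue of \eqref{eig}.
\end{proof}

\section{Uniqueness}\label{sec:4}

We use one classical result about the local problem $s=1$. For $p>2$, the equation $-\Delta Q+Q=Q^{p-1}$ has exactly one positive solution in $H^1(\R^2)$ up to translations, this solution is radial, and the kernel of its linearization is $\Span[Q_x,Q_y]$. See \cite{GNN,K} and \cite[Lemma 2.1]{CGNT}.

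The next lemma is proved by moving planes in the integral form of Chen, Li and Ou \cite{CLO}; compare \cite{FW}.

\begin{lemma}\label{le:sym}
Every positive solution $u$ has a bell-shaped translate. If $u$ is axially symmetric, then $u$ itself is bell-shaped.
\end{lemma}

\begin{proof}
For $t\in\R$ let $z^t=(2t-x,y)$, $\Sigma_t=\{x>t\}$, $d_t(z)=u(z)-u(z^t)$ and $\Omega_t=\Sigma_t\cap\{d_t>0\}$. For $z\in\Sigma_t$,
\begin{equation}\label{mp}
d_t(z)=\int_{\Sigma_t}\big[K(z-\zeta)-K(z-\zeta^t)\big]\big(u^q(\zeta)-u^q(\zeta^t)\big)\,d\zeta,
\end{equation}
and the bracket lies strictly between $0$ and $K(z-\zeta)$. Thus $d_t\le qK*(u^{p-2}d_t\mathbf 1_{\Omega_t})$ on $\Sigma_t$, and
$$
\|d_t\|_{L^p(\Omega_t)}\le qN\|u\|_{L^p(\Omega_t)}^{p-2}\|d_t\|_{L^p(\Omega_t)} .
$$
So the open set $\Omega_t$ is empty whenever $\|u\|_{L^p(\Omega_t)}$ is small enough. In particular it is empty for large $t$.

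Let $t_0$ be the least number such that $\Omega_t=\emptyset$ for all $t>t_0$. It is finite, because $u$ cannot be monotone in $x$ on the whole line. By continuity $d_{t_0}\le0$ on $\Sigma_{t_0}$. If $d_{t_0}\not\equiv0$, then \eqref{mp} gives $d_{t_0}<0$ on $\Sigma_{t_0}$. Then $\mathbf 1_{\Omega_t}\to0$ a.e.\ as $t\to t_0$, so $\Omega_t=\emptyset$ for $t$ near $t_0$, a contradiction.

Hence $u$ is symmetric about $x=t_0$ and nonincreasing for $x>t_0$. The same argument applies in $y$. The last assertion holds because a nonzero function in $L^p$ cannot be symmetric about two parallel lines.
\end{proof}

Fix $s<1$ with $p<p_s$, and let the order $\si$ vary in $[s,1]$. Write $A_\si$ and $m_\si$ for the corresponding operator and symbol, and put $B_\si=A_\si^{-1/2}$. By the Hausdorff--Young and H\"older inequalities, a Fourier multiplier $b$ maps $L^2$ to $L^p$, and $L^{p'}$ to $L^2$, with norm $\lesssim\|b\|_{2p/(p-2)}$. Since $|\{m_s\le t\}|\lesssim t^{(1+s)/2s}$ and $p<p_s$, there is $\delta\in(0,1)$ with $m_s^{-(1-\delta)/2}\in L^{2p/(p-2)}$. Uniformly in $\si$,
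\begin{equation}\label{mult}
m_\si^{-1/2}+|\p_\si m_\si^{-1/2}|\lesssim m_\si^{-(1-\delta)/2}\lesssim m_s^{-(1-\delta)/2}.
\end{equation}
By dominated convergence, $\si\mapsto B_\si$ is $C^1$ in the operator norm from $L^2$ to $L^p$.

We can now work for all $\si$ in one Hilbert space, the real space $L^2_a$. Set
$$
\mathcal S(\si,g)=\tfrac12\|g\|_2^2-\tfrac1p\int(B_\si g)_+^p,\qquad \Phi(\si,g)=\nabla_g\mathcal S=g-B_\si^*(B_\si g)_+^q .
$$
The map $\Phi$ is $C^1$. Its zeros with $g\ne0$ correspond, through $u=B_\si g$, to the positive axially symmetric solutions, and $\|g\|_2^2=\|u\|_p^p$. By Proposition \ref{pr:ex} and $N=\|B_\si\|^2$, these norms are bounded away from zero, and they are bounded above for ground states. At such a zero,
$$
D_g\Phi=I-T,\qquad T=qB_\si^*u^{p-2}B_\si .
$$
The operator $T$ is compact and self-adjoint on all of $L^2$, and depends norm-continuously on $(\si,g)$. The quadratic form of $I-T$ at $f$ is that of $\cl_+$ at $B_\si f$. Hence $I-T$ and $\cl_+$ have the same Morse index and the same kernel dimension, both on $L^2$ and on $L^2_a$. For $\si=1$ the only nonzero zero is $g_1=A_1^{1/2}Q$, and $D_g\Phi(1,g_1)$ is invertible on $L^2_a$.

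\begin{lemma}\label{le:lim}
Suppose that $\si_n\to\si$, $\Phi(\si_n,g_n)=0$, and that the $g_n$ are nonzero and bounded. Then a subsequence of $g_n$ converges to a nonzero zero of $\Phi(\si,\cdot)$.
\end{lemma}

\begin{proof}
The functions $u_n=B_{\si_n}g_n$ are bounded in $L^p$ and bell-shaped by Lemma \ref{le:sym}. Moreover $u_n=A_\si^{-1}u_n^q+o(1)$ in $L^p$. By Lemma \ref{le:comp} a subsequence converges in $L^p$. Then $g_n=B_{\si_n}^*u_n^q$ converges in $L^2$, and the lower bound on $\|g_n\|_2$ shows that the limit is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:4}]
Translate all positive ground states so that they are bell-shaped. By Lemma \ref{le:lim}, the corresponding $g$ tend to $g_1$ as $\si\to1$, however the ground states are chosen. By the implicit function theorem, $\Phi(\si,\cdot)$ has only one zero near $g_1$ when $\si$ is near $1$. This proves uniqueness.

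The dimension of $\Ker(I-T)$ in $L^2$ is upper semicontinuous, so $\dim\Ker\cl_+\le2$ for $\si$ near $1$. By Theorem \ref{th:1} this kernel contains $\phi_x$ and $\phi_y$, which are linearly independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:3}]
Every positive solution has $\dpr{\cl_+u}u<0$, so its Morse index on $L^2_a$ is at least one. For a bell-shaped ground state of order $s$ the index equals one, by Lemma \ref{le:L}. By the hypothesis and the implicit function theorem, this ground state starts a $C^1$ branch $g(\si)$ of nonzero zeros of $\Phi$, along which $D_g\Phi$ is invertible. Let $[s,\si_*)$, with $\si_*\le1$, be the maximal half-open interval of this branch. Invertibility keeps the index equal to one.

We claim that $a(\si)=\|g(\si)\|_2^2$ is bounded. Along the branch, $\mathcal S=(\frac12-\frac1p)a$, $\nabla_g\mathcal S=0$ and $\widehat{u^q}=m_\si^{1/2}\hat g$. By Jensen's inequality for the probability density $|\hat g|^2/a$,
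\begin{align*}
\big(\tfrac12-\tfrac1p\big)a'=-\dpr{u^q}{(\p_\si B_\si)g}
&=\frac12\int\frac{|\eta|^{2\si}\log\eta^2}{m_\si}\,|\hat g|^2\\
&\le\frac1{2s}\int(\log m_\si)\,|\hat g|^2\le\frac a{2s\delta}\log\Big(\frac1a\int m_\si^\delta|\hat g|^2\Big).
\end{align*}
By \eqref{mult},
$$
\int m_\si^\delta|\hat g|^2=\|A_\si^{-(1-\delta)/2}u^q\|_2^2\lesssim\|u^q\|_{p'}^2=a^{2-2/p}.
$$
Hence $(\log a)'\le C_1+C_2\log a$, and the claim follows from Gronwall's lemma.

By Lemma \ref{le:lim}, $g(\si_n)\to g_*\ne0$ for some $\si_n\uparrow\si_*$. The Morse index is lower semicontinuous, so it equals one at $g_*$. Thus $D_g\Phi(\si_*,g_*)$ is invertible, by the hypothesis if $\si_*<1$ and by the result on $Q$ if $\si_*=1$. The zeros of $\Phi$ near $(\si_*,g_*)$ therefore form a $C^1$ curve, which meets our branch.

Two branches with invertible $D_g\Phi$ that meet must agree on their whole common interval, since the set where they agree is open and closed. So our branch extends to $\si_*$, and beyond it unless $\si_*=1$. By maximality $\si_*=1$, and the branch ends at $g_1$.

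The branches issuing from any two bell-shaped ground states thus meet at $\si=1$, and so they agree at $\si=s$. Lemma \ref{le:sym} completes the proof.
\end{proof}

\end{document}
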